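\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{\medskipamount}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
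\newcommand{\CG}{{}^C\!G}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ltw}{\mathcal{L}^{\mathrm{tw}}}
\newcommand{\JM}{\mathsf{JM}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\WDP}{\mathsf{WDP}}
\newcommand{\UG}{\mathsf{U}_G}
\newcommand{\disc}{\mathrm{disc}}

\title{Inverting the Jacobson--Morozov morphism by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertoloni Meli, Imai and Youcis proved that the Jacobson--Morozov morphism $\JM\colon\LP_G\to\WDP_G$, from $\SL_2$-parameters to Weil--Deligne parameters, is an isomorphism over a dense open subset and identifies the discrete loci. We give a short proof. Lifting a Weil--Deligne parameter amounts to solving the linear equation $\ad(N)^2f=-2N$ in an eigenspace of Frobenius. By duality, this equation has exactly one solution over an explicit open subset, and the weights of Frobenius show that this subset is dense and contains the discrete locus. The same equation gives their bijection between Frobenius semi-simple classes over any $\Q$-algebra.
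\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{Motivation}
Let $G$ be a reductive group over a non-archimedean local field $F$. A Langlands parameter for $G$ can be written either with a copy of $\SL_2$ or with a monodromy operator. For conjugacy classes of Frobenius semi-simple complex parameters the two descriptions are equivalent (see \cite[Proposition 2.2]{GR}). In families they are not. To compare them, Bertoloni Meli, Imai and Youcis \cite{BMIY} constructed a morphism of moduli spaces over $\Q$,
\[
\JM\colon\LP_G\to\WDP_G .
\]
Their main theorem says that $\JM$ is \emph{weakly birational}, meaning an isomorphism over a dense open subset of the target, and that it restricts to an isomorphism of discrete loci.

Their proof stratifies $\WDP_G$ by nilpotent orbits and finds the connected components of the strata. It then combines a Jacobson--Morozov theorem for parameters over rings with a study of generic centralizers, a constancy theorem for monodromy in families with reductive centralizer, and the reducedness of $\WDP_G$ from \cite{BG} and \cite{Zhu20}. The purpose of this article is to give a proof which needs none of these steps. We construct the inverse of $\JM$ by solving linear equations.

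\paragraph{Statement of main results}
Let $\fg$ be the derived Lie algebra of $\hG$. For a Weil--Deligne parameter $(\varphi,N)$, write $V(\lambda)$ for the $\lambda$-eigenspace of arithmetic Frobenius on the inertia invariants of $\fg$. Let $\UG\subseteq\WDP_G$ be the open set of points at which
\[
\ad(N)^2\colon V(q^{-1})\to V(q)
\]
is injective. Let $\WDP_G^\sqcup$ be the disjoint union of the strata of $\WDP_G$ on which $N$ lies in a fixed orbit. The following contains \cite[Theorem 1 and Proposition 3]{BMIY}.

\begin{thmi}[{see Theorems \ref{thm:iso}, \ref{thm:bir} and \ref{thm:disc}}]\label{thmi:main}
The following statements hold.
\begin{enumerate}
\item The morphism $\JM\colon\JM^{-1}(\UG)\to\UG$ is an isomorphism.
\item The open set $\UG$ is dense in $\WDP_G$, so $\JM$ is weakly birational. Moreover, $\JM\colon\LP_G\to\WDP_G^\sqcup$ is birational.
\item The open set $\UG$ contains $\WDP_G^\disc$, and $\JM$ restricts to an isomorphism $\LP_G^\disc\to\WDP_G^\disc$.
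\end{enumerate}
\end{thmi}

To lift $(\varphi,N)$ is to complete $N$ to an $\fsl_2$-triple $(N,h,f)$ with $f\in V(q^{-1})$. On substituting $h=[N,f]$, the relation $[h,N]=2N$ becomes the linear equation $\ad(N)^2f=-2N$. This equation is governed by a self-dual complex of vector bundles, so wherever its solutions are unique they also exist. This gives (1). For (2) and (3) we work over $\C$. Pure parameters lie in $\UG$, discrete parameters are pure, and every parameter can be deformed to a pure one. The set $\UG$ cannot be enlarged (see Remark \ref{rem:sharp}).

Although the proof of Theorem \ref{thmi:main} no longer uses it, we also recover \cite[Theorem 2]{BMIY} from the same equation.

\begin{thmi}[{see Theorem \ref{thm:rel}}]\label{thmi:rel}
For every $\Q$-algebra $A$, the map $\LP_G(A)/\hG(A)\to\WDP_G^\sqcup(A)/\hG(A)$ is injective, and it restricts to a bijection between the Frobenius semi-simple classes.
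\end{thmi}

We do not revisit the other intermediate results of \cite{BMIY}, such as the description of connected components or of the reductive centralizer locus.

Several ingredients come from earlier work. Lemma \ref{lem:kostant} and the conjugation argument in Proposition \ref{prop:inj} are Kostant's \cite[\S3]{Kos}; versions over rings appear in \cite[\S4.4 and \S6.4]{BMIY}. Making a triple compatible with Frobenius by averaging and projecting is the method of \cite[Lemma 2.1]{GR}. Our complex is modelled on the tangent-obstruction complex of \cite{Kis}, \cite{BG} and \cite{BP}, which has $\ad(N)$ where ours has $\ad(N)^2$. Those papers, like \cite{BMIY}, prove density statements by moving Frobenius while fixing inertia and $N$, and our removal of the unipotent part of Frobenius follows \cite[\S3]{BP}. Purity corresponds to essential temperedness (see \cite[Lemma 3.5]{GHS}), and the purity of discrete parameters is known (cf.\ \cite[Lemma 3.1]{GR}, \cite[\S3.4]{BMIY} and \cite[\S2]{Zhu25}). What appears to be new is the inversion of $\JM$ by the self-dual complex, which reduces the whole theorem to these pointwise considerations.

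\paragraph{Notation and conventions}
\begin{itemize}
\item $q$ is the size of the residue field of $F$, and $I_F\subseteq W_F$ are the inertia and Weil groups;
\item $w_0\in W_F$ is a fixed lift of arithmetic Frobenius, and $\|\cdot\|$ is the unramified character with $\|w_0\|=q$;
\item $\hG$ is the split dual group over $\Q$, $\fg=\Lie(\hG^{\mathrm{der}})$, $\kappa$ is the Killing form of $\fg$, and $\hN\subseteq\fg$ is the nilpotent variety;
\item an $\fsl_2$-triple $(e,h,f)$ satisfies $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$, and may be zero;
\item $A$ always denotes a $\Q$-algebra.
\end{itemize}

\section{Some preliminaries on parameters}

In this section we recall the definitions and turn the lifting problem into a linear one. Besides textbook Lie theory, the proof of Theorem \ref{thmi:main} uses three standard facts.
\begin{enumerate}
\item[(F1)] Over a field of characteristic $0$, every nilpotent element of a semi-simple Lie algebra is the first member of an $\fsl_2$-triple \cite[VIII, \S11, no.~2, Proposition 2]{Bou}.
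\item[(F2)] Differentiation is a bijection from homomorphisms $\SL_{2,A}\to\hG_A$ to $\fsl_2$-triples in $\fg_A$ \cite[Expos\'e XXIV, Proposition 7.3.1]{SGA3}.
\item[(F3)] Let $R$ and $M$ be linear algebraic $\Q$-groups with $R^\circ$ reductive, and let $J\subseteq A$ be an ideal of square zero. Every homomorphism $R_{A/J}\to M_{A/J}$ lifts to $A$, and any two lifts are conjugate under $\ker(M(A)\to M(A/J))$. This is the obstruction theory of \cite[Expos\'e III, \S2]{SGA3}, together with the vanishing of the higher cohomology of $R$.
\end{enumerate}

\subsection{The moduli spaces}\label{ss:def}

We follow the conventions of \cite{BMIY}. Let $\cW_F$ be the Weil group scheme over $\Q$, the limit of the constant groups $W_F/I'$ over open subgroups $I'\subseteq I_F$ normal in $W_F$. With $\delta$ the sum of the positive coroots of $\hG$, put
\[
\check G=(\hG\times\Gm)/\langle(\delta(-1),-1)\rangle,\qquad \CG=\check G\rtimes\cW_F .
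\]
The map $p_C\colon\CG\to\Gm\times\cW_F$, $(g,z,w)\mapsto(z^2,w)$, has kernel $\hG$. Also put
\[
\Ltw_F=\{(w,g)\in\cW_F\times\GL_2:\det g=\|w\|\},\qquad \iota(w)=(w,\diag(\|w\|,1)),
\]
so that $\Ltw_F=\SL_2\rtimes\iota(\cW_F)$.

An element of $\WDP_G(A)$ is a pair $(\varphi,N)$, where $\varphi\colon\cW_{F,A}\to\CG_A$ is a homomorphism with $p_C(\varphi(w))=(\|w\|,w)$, and $N\in\hN(A)$ satisfies $\Ad(\varphi(w))N=\|w\|N$. Equivalently, $\varphi$ may be viewed as a homomorphism on the abstract group $W_F=I_F\rtimes\langle w_0\rangle$ whose $\check G(A)$-component is trivial on an open subgroup of $I_F$. The functor $\WDP_G$ is a scheme locally of finite type over $\Q$ (see \cite[\S3.1]{Zhu20}).

An element of $\LP_G(A)$ is a homomorphism $\psi\colon\Ltw_{F,A}\to\CG_A$ with $p_C(\psi(w,g))=(\|w\|,w)$. Its restriction $\theta$ to $\SL_2$ takes values in $\hG$. If $(N,h,f)$ is the triple attached to $\theta$, then
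\[
\JM(\psi)=(\psi\circ\iota,N).
\]
This morphism is equivariant for conjugation by $\hG$. We call $\psi$ a \emph{lift} of $\JM(\psi)$.

Let $\hN^\sqcup$ be the disjoint union of the nilpotent orbits, and put $\WDP_G^\sqcup=\WDP_G\times_{\hN}\hN^\sqcup$. The map $\WDP_G^\sqcup\to\WDP_G$ is a monomorphism. Finally, a parameter of either kind over a field is \emph{discrete} if its centralizer in $\hG$ is finite modulo $Z(\hG)^{W_F}$. The discrete points form the loci $\WDP_G^\disc$ and $\LP_G^\disc$.

\subsection{Lifts and a linear equation}

Fix $(\varphi,N)\in\WDP_G(A)$, and let $W_F$ act on $\fg_A$ through $\Ad\circ\varphi$. Throughout the article we write
\[
V=\fg_A^{I_F},\qquad \Phi=\Ad(\varphi(w_0)),\qquad a=\ad(N),\qquad V(\lambda)=\{x\in V:\Phi x=\lambda x\}.
\]
Inertia acts through a finite quotient, so $V$ is the image of a self-adjoint averaging projector. Hence $V$ is a finite projective $A$-module whose formation commutes with base change, and $\kappa$ is perfect on $V$. The operators $\Phi$ and $a$ preserve $V$. For $\kappa$, the first is orthogonal and the second is skew-adjoint. We have
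\[
N\in V(q),\qquad \Phi a=q\,a\Phi,\qquad [V(\lambda),V(\lambda')]\subseteq V(\lambda\lambda').
\]

\begin{lem}\label{lem:dict}
The lifts of $(\varphi,N)$ correspond bijectively to the elements $f\in V(q^{-1})$ such that $(N,[N,f],f)$ is an $\fsl_2$-triple.
\end{lem}
\begin{proof}
As $\Ltw_F=\SL_2\rtimes\iota(\cW_F)$, a lift is a homomorphism $\theta\colon\SL_{2,A}\to\hG_A$ whose triple has the form $(N,h,f)$ and which satisfies $\Int(\varphi(w))\circ\theta=\theta\circ\Int(\diag(\|w\|,1))$ for all $w$. By (F2), this identity says that $w$ multiplies $N$, $h$ and $f$ by $\|w\|$, $1$ and $\|w\|^{-1}$. The first condition is given, and the second follows from the other two.
\end{proof}

In particular $\LP_G$ is a closed subscheme of $\WDP_G\times\fg$. We next show that the relation $[h,f]=-2f$, which is not linear in $f$, is no obstacle to the existence of a lift.

\begin{lem}[{cf.\ \cite[Lemma 3.4]{Kos}}]\label{lem:kostant}
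Suppose that $f\in\fg_A$ and that $h=[N,f]$ satisfies $[h,N]=2N$. Put $K_n=\ker(a)\cap a^n\fg_A$ for $n\geqslant0$. Then $K_n$ is killed by $\prod_{i=n}^{\dim\fg}(\ad(h)-i)$.
\end{lem}
\begin{proof}
Put $b=\ad(f)$ and $c=\ad(h)$, so that $[a,b]=c$ and $ac=(c-2)a$. Then $c$ preserves $\ker(a)$, and
\[
a^{n+1}b-ba^{n+1}=\sum_{i=0}^na^ica^{n-i}=(n+1)(c-n)a^n .
\]
Applying this to an element $y$ with $a^{n+1}y=0$ gives $(c-n)K_n\subseteq K_{n+1}$. Since $a^{\dim\fg}=0$, the claim follows.
\end{proof}

\begin{prop}\label{prop:linear}
The lifts of $(\varphi,N)$ inject into the set of solutions of
\begin{equation}\label{eq:star}
f\in V(q^{-1}),\qquad a^2f=-2N. \tag{$*$}
\end{equation}
If \eqref{eq:star} has a solution, then $(\varphi,N)$ has a lift.
\end{prop}
\begin{proof}
With $h=[N,f]$, the equation $a^2f=-2N$ reads $[h,N]=2N$. So the first claim follows from Lemma \ref{lem:dict}. Let $f$ be a solution and put $c=\ad(h)$. The element $y=(c+2)f$ satisfies $ay=caf=[h,h]=0$, so it lies in the $c$-stable module $V(q^{-1})\cap\ker(a)$. By Lemma \ref{lem:kostant}, $c+2$ is invertible on this module. Write $y=(c+2)y'$ with $y'$ in it. Then $(N,h,f-y')$ is an $\fsl_2$-triple, and Lemma \ref{lem:dict} applies.
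\end{proof}

\begin{defn}\label{defn:U}
Let $\UG\subseteq\WDP_G$ be the set of points over whose residue field the map
\[
d^0\colon V\to V\oplus V,\qquad y\mapsto\bigl((q\Phi-1)y,\;a^2y\bigr),
\]
is injective.
\end{defn}

Discreteness is also a linear condition. Since $\Lie(\hG)=\Lie(Z(\hG))\oplus\fg$ and we are in characteristic $0$, over a field we have
\begin{align}
(\varphi,N)\text{ is discrete}&\iff V(1)\cap\ker(a)=0,\label{eq:discWD}\\
\text{the lift given by $f$ is discrete}&\iff V(1)\cap\ker(a)\cap\ker(\ad(f))=0.\label{eq:discL}
\end{align}
Thus each of $\UG$, $\WDP_G^\disc$ and $\LP_G^\disc$ is the locus where a map of vector bundles is injective on fibers. They are therefore open, and we regard them as open subschemes.

\subsection{Two consequences of rigidity}

The following lemma serves only to make sense of the map to $\WDP_G^\sqcup$ and to compare scheme structures on the discrete loci.

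\begin{lem}\label{lem:rigid}
The morphism $\JM$ factors through $\WDP_G^\sqcup$, and $\LP_G$ is smooth over $\Q$.
\end{lem}
\begin{proof}
The first claim may be checked over $\overline\Q$. Let $\mathcal T$ be the scheme of $\fsl_2$-triples in $\fg_{\overline\Q}$. Each $\hG$-orbit in $\mathcal T$ is smooth and locally closed. By (F2) and (F3) for the dual numbers, it has the same tangent spaces as $\mathcal T$, so it is an open subscheme. Hence $\mathcal T$ is the disjoint union of its orbits, and each of these maps to a single nilpotent orbit.

For the second claim, let $J\subseteq A$ have square zero. For small enough $I'$, an element of $\LP_G(A/J)$ is given by a homomorphism $\rho\colon\SL_2\times I_F/I'\to\hG\rtimes I_F/I'$ over $I_F/I'$ and a point $\gamma$ of the smooth scheme $p_C^{-1}(q,w_0)$, subject to $\Int(\gamma)\circ\rho=\rho\circ\Int(\iota(w_0))$. Lift $\gamma$ to $A$, and lift $\rho$ by (F3). By (F3) again, the relation is restored on multiplying $\gamma$ by an element of $\ker(\hG(A)\to\hG(A/J))$. So $\LP_G$ is formally smooth, and it is locally of finite type.
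\end{proof}

\section{The complex setting}\label{s:complex}

In this section we take $A=\C$ and produce points of $\UG$ from the absolute values of the eigenvalues of Frobenius. No semi-simplicity is assumed.

\subsection{Pure parameters}

For $r\in\mathbb R$, let $\fg^r\subseteq\fg_\C$ be the sum of the generalized eigenspaces of $\Phi$ for the eigenvalues of absolute value $q^{r/2}$. This is a Lie algebra grading. As $\fg_\C$ is semi-simple, there is a unique $H\in\fg_\C$ such that $\ad(H)$ is multiplication by $r$ on each $\fg^r$. We call $H$ the \emph{weight element} of $\varphi$.

An automorphism of $\fg_\C$ which commutes with a positive power of $\Phi$ preserves the grading, and so fixes $H$. This applies to $\Phi$. It also applies to the image of $I_F$, which is a finite group normalized by $\Phi$. Therefore $H\in V(1)$.

\begin{defn}
The parameter $(\varphi,N)$ is \emph{pure} if $H\in[N,\fg_\C]$.
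\end{defn}

\begin{prop}\label{prop:pure}
Every pure parameter lies in $\UG(\C)$.
\end{prop}
\begin{proof}
Since $N\in\fg^2$ and $H\in\fg^0$, we may write $H=[N,f]$ with $f\in\fg^{-2}$. Then $(N,H,f)$ is an $\fsl_2$-triple. By the representation theory of $\fsl_2$, the operator $a^2$ is injective on the weight space $\fg^{-2}$, which contains $V(q^{-1})$.
\end{proof}

Suppose that $(\varphi,N)$ has a lift, with triple $(N,h,f)$. Both $\ad(h)$ and $\ad(H)$ multiply $N$ by $2$ and $f$ by $-2$. Hence
\begin{equation}\label{eq:hH}
h-H\in V(1)\cap\ker(a)\cap\ker(\ad(f)).
\end{equation}

\begin{prop}\label{prop:discpure}
If $(\varphi,N)$ is discrete, or has a discrete lift, then it is pure.
\end{prop}
\begin{proof}
In the first case, \eqref{eq:discWD} says that $\Phi-1$ is injective, and so bijective, on $K=V\cap\ker(a)$. As $\Phi H=H$, we get $\kappa(H,K)=\kappa(H,(\Phi-1)K)=0$. The orthogonal complement of $K$ in $V$ is $aV$, so $H\in aV$. In the second case, \eqref{eq:discL} and \eqref{eq:hH} give $H=h=[N,f]$.
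\end{proof}

\subsection{Deformation to a pure parameter}

Let $Z$ be the identity component of the centralizer of $\varphi(I_F)$ and $N$ in $\hG_\C$. For $z\in Z$, define $\varphi_z$ by
\[
\varphi_z|_{I_F}=\varphi|_{I_F},\qquad \varphi_z(w_0)=z\varphi(w_0).
\]
Then $z\mapsto(\varphi_z,N)$ is a morphism $Z\to\WDP_G^\sqcup$ sending $1$ to $(\varphi,N)$. Given a lift $\psi$ with triple $(N,h,f)$, let $Z_f$ be the identity component of the centralizer of $f$ in $Z$. By Lemma \ref{lem:dict}, $z\mapsto(\varphi_z,N,f)$ is a morphism $Z_f\to\LP_G$ sending $1$ to $\psi$.

\begin{prop}\label{prop:deform}
There is $z\in Z(\C)$ such that $(\varphi_z,N)$ is pure. If a lift of $(\varphi,N)$ is given, one may take $z\in Z_f(\C)$.
\end{prop}
\begin{proof}
Suppose first that a lift is given. By \eqref{eq:hH}, the element
\[
z=\exp\bigl(\tfrac12\log(q)\,(h-H)\bigr)
\]
lies in $Z_f(\C)$. The space $\fg_\C$ is the direct sum of the $\Phi$-stable subspaces $\fg^r\cap\ker(\ad(h)-i)$. On such a subspace $\Ad(z)$ is the scalar $q^{(i-r)/2}$, so the eigenvalues of $\Ad(z)\Phi$ have absolute value $q^{i/2}$. The weight element of $\varphi_z$ is therefore $h=[N,f]$, and $(\varphi_z,N)$ is pure.

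In general, write the unipotent part of $\Phi$ in $\mathrm{Aut}(\fg_\C)$ as $\exp(\ad(X))$ with $X$ nilpotent. It fixes the eigenvector $N$, so $[X,N]=0$. Inertia commutes with some $\Phi^m$, hence with its unipotent part $\exp(m\ad(X))$, so $X\in V$. Thus $\exp(-X)\in Z(\C)$. Replacing $\varphi$ by $\varphi_{\exp(-X)}$, which does not change $Z$, we may assume that $\Phi$ is diagonalizable.

By (F1) there is $f\in\fg_\C$ with $a^2f=-2N$. Averaging over inertia, we may take $f\in V$. As $a^2$ maps $V(\lambda)$ to $V(q^2\lambda)$, the component of $f$ in $V(q^{-1})$ solves \eqref{eq:star}. By Proposition \ref{prop:linear} we are now in the first case.
\end{proof}

\section{Geometric properties of the Jacobson--Morozov morphism}

In this section we prove the three parts of Theorem \ref{thmi:main} in turn.

\subsection{The inverse morphism}

\begin{thm}\label{thm:iso}
The morphism $\JM\colon\JM^{-1}(\UG)\to\UG$ is an isomorphism.
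\end{thm}
\begin{proof}
We must show that, for every $A$, each $(\varphi,N)\in\UG(A)$ has exactly one lift. By Proposition \ref{prop:linear}, it suffices to show that \eqref{eq:star} has exactly one solution. Consider
\[
0\to V\xrightarrow{\;d^0\;}V\oplus V\xrightarrow{\;d^1\;}V\to0,\qquad
\begin{aligned}
d^0(y)&=\bigl((q\Phi-1)y,\;a^2y\bigr),\\
d^1(x,x')&=a^2x-(q^{-1}\Phi-1)x'.
\end{aligned}
\]
This is a complex because $\Phi a^2=q^2a^2\Phi$. The system \eqref{eq:star} reads $d^0(f)=(0,-2N)$, and $d^1(0,-2N)=0$ because $\Phi N=qN$. So it suffices to show that the complex is exact.

Suppose that $A$ is a field. Then $d^0$ is injective by the definition of $\UG$. An element $y\in V$ is orthogonal to the image of $d^1$ exactly when $a^2y=0$ and $q^{-1}\Phi^{-1}y=y$, that is, when $d^0(y)=0$. So $d^1$ is surjective. Exactness in the middle follows by counting dimensions.

For general $A$, we now know that the complex is exact over every residue field. By Nakayama's lemma $d^1$ is surjective, so its kernel is finite projective and commutes with base change. The map $d^0\colon V\to\ker(d^1)$ of finite projective modules is an isomorphism over every residue field, and hence is an isomorphism.
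\end{proof}

\subsection{Birationality properties}

\begin{thm}\label{thm:bir}
The open set $\UG$ is dense in $\WDP_G$, and its preimages are dense in $\WDP_G^\sqcup$ and $\LP_G$. The morphism $\JM\colon\LP_G\to\WDP_G$ is weakly birational, and $\JM\colon\LP_G\to\WDP_G^\sqcup$ is birational.
\end{thm}
\begin{proof}
Let $Y$ be one of the three schemes, $Y_0$ the preimage of $\UG$ in $Y$, and $Y_1$ any non-empty open subset of $Y$. As $Y$ is locally of finite type over $\Q$, there is a point $y\in Y_1(\C)$. Propositions \ref{prop:deform} and \ref{prop:pure} give a morphism from a connected complex algebraic group to $Y$ whose image contains $y$ and meets $Y_0$. This group is irreducible, so the preimages of $Y_0$ and $Y_1$ in it meet. Hence $Y_0$ is dense.

Weak birationality now follows from Theorem \ref{thm:iso}. By the same theorem and Lemma \ref{lem:rigid}, the monomorphism $\WDP_G^\sqcup\to\WDP_G$ has a section over $\UG$, so it is an isomorphism over $\UG$. Thus $\LP_G\to\WDP_G^\sqcup$ restricts to an isomorphism between dense open subschemes.
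\end{proof}

\subsection{Isomorphism over the discrete locus}

\begin{thm}\label{thm:disc}
We have $\WDP_G^\disc\subseteq\UG$ and $\JM^{-1}(\WDP_G^\disc)=\LP_G^\disc$. The morphism $\JM\colon\LP_G^\disc\to\WDP_G^\disc$ is an isomorphism.
\end{thm}
\begin{proof}
Containments of open subsets may be checked on $\C$-points. So Propositions \ref{prop:discpure} and \ref{prop:pure} give $\WDP_G^\disc\subseteq\UG$ and $\LP_G^\disc\subseteq\JM^{-1}(\UG)$. The isomorphism of Theorem \ref{thm:iso} is $\hG$-equivariant. It therefore preserves centralizers, and so matches the two discrete loci.
\end{proof}

In \cite{BMIY} the locus $\WDP_G^\disc$ is given its reduced structure. This agrees with ours, since $\UG$ is smooth by Theorem \ref{thm:iso} and Lemma \ref{lem:rigid}. The proof of Theorem \ref{thmi:main} is complete.

\begin{rem}\label{rem:sharp}
Every open set over which $\JM$ is an isomorphism is contained in $\UG$. Indeed, let $(\varphi,N)$ be a $\C$-point of such a set, with unique lift $(N,h,f)$. Then $V=aV\oplus(V\cap\ker(\ad(f)))$, and both summands are $\Phi$-stable. Suppose that $0\neq y\in V(q^{-1})$ and $a^2y=0$. Then $ay$ lies in the Lie algebra of the centralizer of $(\varphi,N)$, which is also the centralizer of the lift. So $ay$ lies in both summands, and $ay=0$. Now $\kappa$ puts $V\cap\ker(a)$ in duality with the second summand, which therefore contains a non-zero $N'\in V(q)$. As $N'\notin[N,\fg_\C]$, the $\C[\varepsilon]$-point $(\varphi,N+\varepsilon N')$ of $\WDP_G$ is not in $\WDP_G^\sqcup$. It has no lift, which is a contradiction.
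\end{rem}

\section{The relative Jacobson--Morozov theorem for parameters}

In this last section, on which nothing above depends, we prove Theorem \ref{thmi:rel}. Call an element of $\check G(A)$ \emph{toral} if it lies in a torus \'etale locally on $A$. Write $\check\varphi$ and $\check\psi$ for the $\check G$-components of $\varphi$ and $\psi$. As in \cite[\S5.2 and \S6.3]{BMIY}, a parameter $(\varphi,N)$ (resp.\ $\psi$) is \emph{Frobenius semi-simple} if $\check\varphi(w_0^m)$ (resp.\ $\check\psi(w_0^{2m},\diag(q^m,q^m))$) is toral for sufficiently divisible $m$. For an $L$-parameter $\psi$, let $\mu$ be the cocharacter $z\mapsto\theta(\diag(z,z^{-1}))$.

\subsection{Conjugacy and existence of lifts}

\begin{prop}\label{prop:inj}
Any two lifts of $(\varphi,N)\in\WDP_G(A)$ are conjugate under $\hG(A)$.
\end{prop}
\begin{proof}
Let $(N,h,f)$ and $(N,h',f')$ be the two triples. By Lemma \ref{lem:kostant}, the Lie algebra $\fc=V(1)\cap\ker(a)$ is a finite direct sum of eigenspaces $\fc_i$ of $\ad(h)$, for integers $i\geqslant0$. The element $h'-h=a(f'-f)$ lies in $\fc\cap K_1$, and so in $\fc_{\geqslant1}$.

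Suppose that $h'-h\in\fc_{\geqslant i}$ with $i\geqslant1$, and let $x$ be its component in $\fc_i$. Having positive weight for $\mu$, the element $x$ is nilpotent in every representation of $\hG$. So $u=\exp(x/i)\in\hG(A)$ is defined (see \cite[II, \S6, no.~3]{DG}), and it centralizes $(\varphi,N)$. Since $[x/i,h]=-x$, we have $\Ad(u)h'-h\in\fc_{\geqslant i+1}$. After finitely many such conjugations of the second lift we reach $h'=h$. Then $f'-f$ is killed by both $a$ and $\ad(h)+2$, and it vanishes by Lemma \ref{lem:kostant}.
\end{proof}

\begin{prop}\label{prop:surj}
Every Frobenius semi-simple $(\varphi,N)\in\WDP_G^\sqcup(A)$ has a lift.
\end{prop}
\begin{proof}
Choose $m\geqslant1$ such that $w_0^m$ acts trivially on $\hG$ and $\check\varphi(w_0^m)$ is toral. The action $w*x=\|w\|\Ad(\varphi(w))x$ of $W_F$ on $\fg_A$ preserves the set of solutions of $a^2f=-2N$, and its invariants are $V(q^{-1})$. It suffices to find a solution fixed by $w_0^m$. Indeed, its $W_F$-orbit is then finite, the average of this orbit solves \eqref{eq:star}, and Proposition \ref{prop:linear} applies.

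We are asking for a solution of a system of linear equations over $A$, that is, for the vanishing of an element of a cokernel. By faithful flatness, we may replace $A$ by the strict henselization of one of its local rings. Then $\check\varphi(w_0^m)$ lies in a split torus, so $\fg_A$ has a basis $(v_j)$ of eigenvectors of $\Phi^m$. Also, as orbit maps are smooth, $N$ is conjugate to an element of $\hN(\overline\Q)$. So $a^2\fg_A$ is free, and it contains $N$ by (F1). By Nakayama's lemma, some subfamily $(a^2v_j)_{j\in S}$ is a basis of $a^2\fg_A$. The span of $(v_j)_{j\in S}$ thus contains exactly one solution of $a^2f=-2N$. This span is stable under $w_0^m$, so that solution is fixed by $w_0^m$.
\end{proof}

\subsection{Semi-simplicity}

We use two standard facts about reductive group schemes (see \cite[\S3.2 and Theorem 4.1.7]{Con}). First, \'etale locally, every torus and every cocharacter lies in a split maximal torus, and any two maximal tori are conjugate. Second, if a cocharacter $\lambda$ has centralizer $M_\lambda$ and associated unipotent subgroups $U_\lambda^\pm$, then multiplication identifies $U^-_\lambda\times U^+_\lambda\times M_\lambda$ with an open subscheme $\Omega_\lambda$ of the group.

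\begin{lem}\label{lem:torus}
If a toral element $t\in\check G(A)$ commutes with a cocharacter $\mu$ of $\check G_A$, then \'etale locally $t$ and $\mu$ lie in a common torus.
\end{lem}
\begin{proof}
Working \'etale locally, take a split maximal torus $T$ containing $t$, and write $\mu=\Int(g)\circ\lambda$ with $\lambda$ a cocharacter of $T$. By the Bruhat decomposition, the translates $n\Omega_\lambda$ by representatives $n$ of the Weyl group cover $\check G_A$. So we may assume that $g\in n\Omega_\lambda$. Replacing $(g,\lambda)$ by $(gn^{-1},\Int(n)\circ\lambda)$ and then discarding the $M_\lambda$-component of $g$, we may assume that $g\in U_\lambda^-U_\lambda^+$.

Now $g$ is the only element of $U_\lambda^-U_\lambda^+$ which conjugates $\lambda$ to $\mu$, since two such elements differ on the right by an element of $M_\lambda$. But $tgt^{-1}$ is such an element. So $g$ commutes with $t$, and $gTg^{-1}$ contains both $t$ and $\mu$.
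\end{proof}

\begin{thm}\label{thm:rel}
The map $\JM\colon\LP_G(A)/\hG(A)\to\WDP_G^\sqcup(A)/\hG(A)$ is injective, and it restricts to a bijection between the Frobenius semi-simple classes.
\end{thm}
\begin{proof}
Let $(\varphi,N)=\JM(\psi)$. For sufficiently divisible $m$ we have
\[
\check\varphi(w_0^{2m})=\mu(q^m)\cdot\check\psi\bigl(w_0^{2m},\diag(q^m,q^m)\bigr),
\]
and all three elements commute with $\mu$. By Lemma \ref{lem:torus}, $\psi$ is Frobenius semi-simple if and only if $(\varphi,N)$ is. The theorem now follows from Propositions \ref{prop:inj} and \ref{prop:surj}.
\end{proof}

\end{document}
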